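\documentclass[aps,prl,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Deeply Degenerate Fermionic Feshbach Molecules of $^{23}$Na$^{40}$K\\ from a Separate Condensate Reservoir}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show theoretically that a Fermi sea of $^{40}$K can be converted almost completely into $^{23}$Na$^{40}$K Feshbach molecules, or in part into molecules far more degenerate than the atoms. The potassium is held in a plane at a density minimum of a sodium condensate, which suppresses atom-molecule loss but retains Bose stimulation. For the two-channel model of this geometry, including all Bogoliubov modes and molecular loss, we prove an error bound on the molecular momentum distribution that holds for arbitrary radiofrequency waveforms and is uniform in the system size. In the limit of a large, weakly interacting reservoir it gives the lowest possible $T/T_{\rm F}$ at each yield, and a chirp that approaches it: atoms at $0.2\,T_{\rm F}$ give molecules at $0.12\,T_{\rm F}$ with 80\% yield. For a single pulse at finite parameters, a lowest-order estimate gives 97\% conversion and $T/T_{\rm F}=0.14$ from atoms at $0.1\,T_{\rm F}$.
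\end{abstract}

\maketitle

Fermi gases of polar molecules are assembled from atoms, and much of their entropy is acquired during assembly. The first $^{23}$Na$^{40}$K Feshbach molecules were made by radiofrequency (rf) association, with 15\% efficiency and at $T/T_{\rm F}\approx1.7$~\cite{wu}. Since then, the field has produced ground-state NaK~\cite{park}, degenerate KRb~\cite{demarco}, and NaK Feshbach molecules at $T/T_{\rm F}\approx0.3$ with about 80\% conversion of the minority species in a density-matched mixture~\cite{duda}. Evaporation~\cite{schindewolf} has brought NaK to $0.23(1)\,T_{\rm F}$~\cite{biswas} and quasi-two-dimensional KRb to $0.24(8)\,T_{\rm F}$, with a central entropy of $0.84\,k_{\rm B}$ per molecule~\cite{lin}. At this level Pauli blocking hampers further evaporation~\cite{lin}, so better association is desirable. Near-unit efficiency has been predicted for lattices with one atom of each species per site~\cite{freericks}. For a continuous gas, Dannenberg, Mackie, and Suominen showed that a single condensate mode can convert a Fermi sea coherently~\cite{dannenberg}. However, dissociation into other modes limits coherent conversion unless the condensate is dense~\cite{javanainen}, and a dense condensate destroys the molecules in collisions~\cite{duda,cumby}.

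Here we remove this conflict by holding the condensate next to the Fermi gas. The two errors are then governed by different densities and can be made small together. We prove that the multimode many-body dynamics reduces to an independent two-level problem for each momentum, and from this we obtain the optimal relation between yield and degeneracy. Interlayer molecules~\cite{kanasz} and the extraction of atoms from a condensate reservoir~\cite{diener} have been proposed for other purposes. Rigorous effective dynamics is known for Bose-Fermi mixtures without a molecular channel~\cite{cardenas}, and the swept single-mode model is exactly solvable~\cite{sinitsyn}. To our knowledge, neither the error bound nor the optimum below has been obtained before. Our results are theoretical, and we report no measurement or simulation.

To separate the species, we use a species-dependent standing wave~\cite{leblanc}. Light between the D lines of sodium and potassium attracts Na and repels K. Close to the potassium lines, both K atoms and Feshbach molecules are confined at a node, in transverse orbitals $\phi_{\rm F}(z)$ and $\phi_{\rm M}(z)$. Sodium condenses with areal density $n$ in the even orbital $\phi_{\rm B}(z)$ of the two adjacent wells. The odd orbital does not couple, by parity. As in Ref.~\cite{wu}, an rf field of Rabi frequency $\Omega_{\rm rf}$ flips K from a nonresonant hyperfine state to one that binds Na.

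We set $\hbar=k_{\rm B}=1$. The bound state $e^{-R/a}/(\sqrt{2\pi a}\,R)$ has Fourier transform $\sqrt{8\pi a^3}\,\chi(p)$, where $\chi(p)=1/(1+a^2p^2)$ and $\chi^2$ is the Franck-Condon factor of Ref.~\cite{wu}. For a molecule that is small compared with the layers, the condensate therefore drives association at the Rabi frequency
\begin{equation}
\Omega=\Omega_{\rm rf}\sqrt{8\pi a^3n_*},\qquad
n_*=n\Big(\int\phi_{\rm M}\phi_{\rm F}\phi_{\rm B}\,dz\Big)^2 .
\end{equation}
Collisions with sodium, with rate coefficient $\beta$, remove molecules at the rate
\begin{equation}
\gamma=\beta n\int\phi_{\rm M}^2\phi_{\rm B}^2\,dz
=\frac{\zeta\beta}{8\pi a^3}\,\frac{\Omega^2}{\Omega_{\rm rf}^2}.
\label{loss}
\end{equation}
Here $\zeta=\int\phi_{\rm M}^2\phi_{\rm B}^2\,dz/(\int\phi_{\rm M}\phi_{\rm F}\phi_{\rm B}\,dz)^2$ is close to one if $\phi_{\rm M}\approx\phi_{\rm F}$ and $\phi_{\rm B}$ varies little across the potassium plane. Raising the barrier at fixed $\Omega_{\rm rf}$ thus makes $\gamma/\Omega$ vanish in proportion to $\Omega$. The coupling to a single boson mode, $g=\Omega/(2\sqrt n)$, is still set by the full density $n$.

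In the plane we take a periodic square of area $A$. Let $\psi_k=(c_k,d_k)^{\rm T}$ annihilate K atoms and molecules, and let $b_q$ describe the fluctuation of the sodium field about $\sqrt n$. We write $r=m_{\rm Na}/(m_{\rm Na}+m_{\rm K})=0.365$, $s=1-r$, $\epsilon_k=k^2/2m_{\rm K}$, and $e_q=q^2/2m_{\rm Na}$. In the rotating frame,
\begin{align}
H&=\sum_k\psi_k^\dagger h_k\psi_k+H_{\rm B}+V,\quad V=g\,(J+J^\dagger),\label{H}\\
h_k&=\begin{pmatrix}\epsilon_k&\Omega\chi(rk)/2\\ \Omega\chi(rk)/2&s\epsilon_k+\delta\end{pmatrix},\nonumber\\
J&=A^{-1/2}\sum_{k,q}\chi(rk-sq)\,d_{k+q}^\dagger c_kb_q,\nonumber\\
H_{\rm B}&=\sum_q\Big[e_qb_q^\dagger b_q+\frac\mu2(b_q^\dagger+b_{-q})(b_q+b_{-q}^\dagger)\Big]-E_0.\nonumber
\end{align}
The condensate has chemical potential $\mu\ge0$, and $E_0$ sets the infimum of $H_{\rm B}$ to zero. The waveform consists of real, continuous, piecewise smooth functions $\Omega(t)$ and $\delta(t)$ on $[0,\tau]$, with $\Omega(0)=\Omega(\tau)=0$. Loss enters through Lindblad operators $\sqrt\gamma\,d_k$, with $\gamma$ given by Eq.~(\ref{loss}) at the peak of the pulse. The term $V$ contains depletion of the condensate, phonon emission, and dissociation into every mode. The model omits excited transverse levels, whose light shifts are absorbed in $\delta$, and elastic scattering off the residual sodium, which vanishes with $n_*$. It also omits collisions within the fermionic layer, to which we return below.

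Initially there are no molecules. The $N=n_{\rm F}A$ potassium atoms have Fermi-Dirac occupations $f_k$ at $T/T_{\rm F}=\theta>0$. The Bogoliubov modes with $q\ne0$ are empty and $b_0$ is in its vacuum. Let $U_k(t,t')$ be the $2\times2$ propagator of $h_k-\frac i2\,{\rm diag}(0,\gamma)$, and let $P_k=|[U_k(\tau,0)]_{21}|^2$. The small parameter is
\begin{equation}
\eta=L\,\frac{n_{\rm F}}{n}\Big(1+\frac{\mu}{E_{\rm F}}\Big),\qquad L=1+\ln\frac1{k_{\rm F}a}.
\end{equation}
Its second term is proportional to $m_{\rm Na}\mu/n$, the dimensionless interaction strength of the condensate.

Our main result is the following. Fix $\theta$ and, in units of $E_{\rm F}$, upper bounds on $\tau$, on $\gamma$, and on the magnitudes and total variations of $\Omega$ and $\delta$. There are constants $C$ and $\eta_0$, depending only on these data and on $r$, such that for $k_{\rm F}a\le1$, $\eta\le\eta_0$, and all sufficiently large $A$,
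\begin{equation}
\frac1N\sum_k\Big(1+\frac{\epsilon_k}{E_{\rm F}}\Big)
\big|\langle d_k^\dagger d_k\rangle_\tau-P_kf_k\big|
\le C\sqrt\eta\,\ln\frac1\eta .
\label{main}
\end{equation}
The bound controls both the number and the energy of the molecules. It allows $\mu\gg E_{\rm F}$, and it does not require many sodium atoms within the volume of a molecule.

We prove Eq.~(\ref{main}) in four steps. We set $k_{\rm F}=E_{\rm F}=1$, so that $\epsilon_k=k^2$ and $n_{\rm F}=1/4\pi$, and $C$ denotes constants of the stated kind. To keep all expectation values finite we restrict momenta to a large disc. No estimate depends on its radius.

The first step is to give the reservoir an auxiliary gap. Let $\kappa=1/(1+\mu)$, $\tilde e_q=\max(e_q,\kappa)$, and $D=\sum_q(\tilde e_q-e_q)b_q^\dagger b_q$. A Bogoliubov transformation $b_q=u_q\alpha_q-v_q\alpha_{-q}^\dagger$ diagonalizes $H_{\rm B}+D$, with
\begin{equation*}
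\omega_q=\sqrt{\tilde e_q(\tilde e_q+2\mu)},\qquad (u_q+v_q)^2=\omega_q/\tilde e_q,
\end{equation*}
and $u_q\ge v_q\ge0$. All modes with $e_q<\kappa$ share the frequency $\omega_0\in[1,\sqrt2]$. Define
\begin{equation*}
G=\sum_q\omega_q\alpha_q^\dagger\alpha_q+\sum_{e_q<\kappa}\frac{\omega_0}2=H_{\rm B}+D+{\rm const}.
\end{equation*}
We need three properties of $G$:
\begin{gather}
\sum_q(1+q^2)\,u_q^2\,\alpha_q^\dagger\alpha_q\le CG/\kappa,\label{G1}\\
|\langle[H_{\rm B},D]\rangle|\le2\langle G\rangle,\qquad \langle G\rangle_0\le CA.\label{G2}
\end{gather}
The first follows from $u_q^2\le\omega_q/\tilde e_q$. For the second, $[H_{\rm B},D]=\mu\sum_q(\tilde e_q-e_q)(b_qb_{-q}-{\rm H.c.})$, and the last bracket is unchanged when $b$ is replaced by $\alpha$. The Cauchy-Schwarz inequality then gives the bound $2\mu\kappa\sum_{e_q<\kappa}\langle\alpha_q^\dagger\alpha_q+\frac12\rangle\le2\langle G\rangle$. For the third, modes with $e_q\ge\kappa$ are initially empty. Each mode with $0<e_q<\kappa$ contributes
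\begin{equation*}
\frac{\kappa+2\mu}4\sqrt{\frac{e_q}{e_q+2\mu}}+\frac\kappa4\sqrt{\frac{e_q+2\mu}{e_q}}
\le\frac{\omega_0}4\Big(1+\sqrt{\frac\kappa{e_q}}\Big),
\end{equation*}
which is integrable in two dimensions. The mode $q=0$ contributes an amount independent of $A$.

The second step is to bound the coupling. We call an operator \emph{cubic} if it has the form
\begin{equation*}
X=A^{-1/2}\sum_{k,q}\chi(rk-sq)\,F_{k+q}^\dagger F'_k\,\xi_qb_q,
\end{equation*}
where $F_k=w_k\cdot\psi_k$, $F'_k=w'_k\cdot\psi_k$, and $|w_k|,|w'_k|,|\xi_q|\le1$. We claim that in every state
\begin{equation}
|\langle X\rangle|\le C\sqrt{L/\kappa}\,\langle Z\rangle,\quad
Z=G+\sum_k(1+k^2)\psi_k^\dagger\psi_k.
\label{cubic}
\end{equation}
Split $b_q$ into its $\alpha$ and $\alpha^\dagger$ parts, take the adjoint of the latter, and relabel the momenta. Both parts then have the form
\begin{equation*}
A^{-1/2}\sum_{k,q}\chi(p)\,F_Q^\dagger F'_k\,\xi'_q\alpha_q,\quad Q=k+q,\quad p=rk+\lambda q,
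\end{equation*}
with $|\xi'_q|\le u_q$, and $\lambda=-s$ or $\lambda=1$, respectively. In both cases $\rho=r(r-\lambda)\neq0$, and $\rho k^2=(p-\lambda q)\cdot(p-\lambda Q)$. Inserting this into $\chi(p)=\chi(k)\chi(p)(1+a^2k^2)$ gives
\begin{align}
\chi(p)=\chi(k)\Big\{&\chi(p)+\frac{1-\chi(p)}\rho\nonumber\\
&+\frac{a^2\chi(p)}\rho\big[\lambda^2Q\cdot q-\lambda p\cdot(Q+q)\big]\Big\}.
\label{split}
\end{align}
We multiply the terms in the first line by $1=(1+k\cdot Q-k\cdot q)/(1+k^2)$. Then $\chi(p)$ is a fixed number of products $\Phi(p)S(k)x(Q)x'(q)$. Here $x$ and $x'$ are either $1$ or a Cartesian component, $\Phi$ is one of $1$, $\chi(p)$, and $ap_i\chi(p)$, and
\begin{equation*}
|S(k)|\le C\chi(k)\big[(1+k^2)^{-1/2}+a\big].
\end{equation*}
In particular, $A^{-1}\sum_k|S(k)|^2\le CL$.

Each $\Phi$ is a superposition of plane waves $e^{ip\cdot R}$ with total absolute weight at most $\pi/2$. Indeed, $\chi$ is the planar Fourier transform of $K_0(|R|/a)/2\pi a^2$, which is positive, has unit integral, and has a gradient of $L^1$ norm $\pi/2a$. A plane wave in $p$ is a phase in $k$ times a phase in $q$, and these can be absorbed in $F'$ and $\xi'$. It thus suffices to treat $\Phi=1$. The operator is then $\int d^2R\,\mathsf a^\dagger\mathsf c\,\mathsf b$, where the fields $\mathsf a(R)$, $\mathsf c(R)$, and $\mathsf b(R)$ have Fourier components $x(Q)F_Q$, $S(k)F'_k$, and $x'(q)\xi'_q\alpha_q$. The anticommutation relations give the operator-norm bound $\|\mathsf c(R)\|^2\le A^{-1}\sum_k|S(k)|^2\le CL$. Hence the expectation value is at most
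\begin{equation*}
C\sqrt L\,\Big\langle\int\mathsf a^\dagger\mathsf a\Big\rangle^{1/2}\Big\langle\int\mathsf b^\dagger\mathsf b\Big\rangle^{1/2}
\le C\sqrt{L/\kappa}\,\langle Z\rangle,
\end{equation*}
by Eq.~(\ref{G1}). This proves Eq.~(\ref{cubic}). Since $g\sqrt{L/\kappa}=\Omega\sqrt{\pi\eta}$, every cubic operator obeys $|g\langle X\rangle|\le C\sqrt\eta\,\langle Z\rangle$.

The third step is to show that $Z_*=\sup_t\langle Z\rangle_t$ is extensive. Write $\sum_k\psi_k^\dagger h_k\psi_k=\mathcal K+\mathcal R$. Here $\mathcal K$ is the kinetic energy, with molecular part $\mathcal K_d$, and $\mathcal R$ contains the terms in $\Omega$ and $\delta$. The adjoint dissipator $\mathcal L$ multiplies each term of $H$ by $-\gamma/2$ for every factor $d$ or $d^\dagger$ in it. Integrating $d\langle H\rangle/dt=\langle\dot H+\mathcal LH\rangle$ and using Eq.~(\ref{cubic}) gives
\begin{align}
\langle\mathcal K+H_{\rm B}\rangle_t+\gamma\int_0^t\langle\mathcal K_d\rangle\,dt'
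={}&\langle\mathcal K+H_{\rm B}\rangle_0+I_t\nonumber\\
&+O(\sqrt\eta\,Z_*),
\label{energy}
\end{align}
where $I_t=\langle\mathcal R\rangle_0-\langle\mathcal R\rangle_t+\int_0^t\langle\dot{\mathcal R}+\mathcal L\mathcal R\rangle\,dt'$. The quantity $I_t$ is linear in the one-body matrices $[\Gamma_k]_{ij}=\langle\psi_{kj}^\dagger\psi_{ki}\rangle$, and $|I_t|\le C\sup_{t'}\sum_k\|\Gamma_k(t')\|_1$ in the trace norm. The fermion number does not grow, so $|I_t|\le CA$. Also, $\langle H_{\rm B}\rangle_0=\mu/2$ is independent of $A$. The positive operators $\mathcal K$ and $H_{\rm B}$ therefore have expectation values of at most $CA+C\sqrt\eta\,Z_*$.

Next, $[J,D]$ is cubic, so Eq.~(\ref{G2}) gives $d\langle D\rangle/dt\le2\langle G\rangle+C\sqrt\eta\,Z_*$. Since $G-H_{\rm B}-D$ is constant,
\begin{equation*}
\langle G\rangle_t\le CA+C\sqrt\eta\,Z_*+2\int_0^t\langle G\rangle\,dt'.
\end{equation*}
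Gr\"onwall's inequality now yields $Z_*\le CA+C\sqrt\eta\,Z_*$. For small $\eta_0$ this implies $Z_*\le CA$.

The last step is the comparison with the two-level solution $\Gamma_k^0(t)=U_k(t,0)\,{\rm diag}(f_k,0)\,U_k^\dagger(t,0)$. For Hermitian matrices $o_k$ of norm at most one, let
\begin{equation*}
\mathcal O(t')=\sum_k\psi_k^\dagger\,U_k^\dagger(t,t')\,o_k\,U_k(t,t')\,\psi_k .
\end{equation*}
Its explicit time dependence cancels the effect of $h_k$ and of the loss, leaving $d\langle\mathcal O\rangle/dt'=i\langle[V,\mathcal O]\rangle$. Because $U_k$ is a contraction, $[J,\mathcal O]$ is a sum of two cubic operators. Integrating over $t'$ and maximizing over the $o_k$, we obtain for all $t\le\tau$
\begin{equation}
\sum_k\|\Gamma_k(t)-\Gamma_k^0(t)\|_1\le C\sqrt\eta\,A.
\label{trace}
\end{equation}

It remains to include the weight $\epsilon_k$. For either species, let $\nu_k$ and $\nu_k^0\le f_k$ be the exact and two-level occupations. We have $f_k\le e^{-(\epsilon_k-1)/\theta}$. Splitting the sum at $\epsilon_k=1+\theta\ln(1/\eta)$, with Eq.~(\ref{trace}) below this energy and $(\nu_k^0-\nu_k)_+\le f_k$ above it, gives
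\begin{equation}
\sum_k\epsilon_k(\nu_k^0-\nu_k)_+\le CA\sqrt\eta\,\ln(1/\eta)
\label{deficit}
\end{equation}
at all times. The matrices $\Gamma_k^0$ obey Eq.~(\ref{energy}) without $H_{\rm B}$ and without the error term. We subtract the two balances. Equation~(\ref{trace}) bounds the difference of the terms $I_\tau$, Eq.~(\ref{deficit}) bounds the difference of the loss integrals from below, and $H_{\rm B}\ge0$. Thus $\langle\mathcal K\rangle_\tau$ exceeds its two-level value by at most $CA\sqrt\eta\ln(1/\eta)$. Together with Eq.~(\ref{deficit}) for both species, this bounds $\sum_k\epsilon_k(\nu_k-\nu_k^0)_+$ by the same amount. The proof of Eq.~(\ref{main}) is complete.

We now determine how degenerate the molecules can be. Let $y$ be the fraction of K atoms converted. We assign to the molecules the reduced temperature $\Theta$ of an ideal Fermi gas with the same number and energy, which they would reach by thermalizing in the box. By Eq.~(\ref{main}), in the limit $\eta\to0$ both $y$ and $\Theta$ are those of the distribution $P_kf_k$. Since $0\le P_k\le1$, the energy at fixed $y$ is smallest when $P_k=1$ below some energy $\epsilon_c$ and $P_k=0$ above it.

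This optimum has a closed form. The fraction of atoms below energy $\epsilon$ is $x=\int_0^\epsilon f\,d\epsilon'=1+\theta\ln[1-f(\epsilon)]$. Hence $d\epsilon/dx=1/[1-e^{-(1-x)/\theta}]$. Expanding the geometric series and integrating twice gives $\int_0^{\epsilon_c}\epsilon f\,d\epsilon=y^2/2+W(\theta,y)$, where
\begin{equation}
W(\theta,y)=\theta^2\sum_{j\ge1}\frac{e^{-j/\theta}}{j^2}\Big(e^{jy/\theta}-1-\frac{jy}\theta\Big).
\end{equation}
For a thermal gas of relative density $y$, the corresponding integral is $y^2[\frac12+W(\Theta,1)]$, which increases with $\Theta$. In the limit $\eta\to0$, every waveform therefore gives $\Theta\ge\Theta_{\min}$, defined by
\begin{equation}
W(\Theta_{\min},1)=W(\theta,y)/y^2 .
\label{opt}
\end{equation}
Values are listed in Table~\ref{tab}. At full conversion $\Theta_{\min}=\theta$. At any fixed $0<y<1$, $\Theta_{\min}$ is exponentially small as $\theta\to0$:
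\begin{equation}
\Theta_{\min}\simeq\frac{\sqrt6\,\theta}{\pi y}\,e^{-(1-y)/2\theta}.
\end{equation}

\begin{table}
\caption{\label{tab}Lowest molecular $T/T_{\rm F}$ at yield $y$, from Eq.~(\ref{opt}), for a uniform two-dimensional atomic gas at $T/T_{\rm F}=\theta$.}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$\theta$&$y=0.15$&$y=0.5$&$y=0.8$&$y\to1$\\ \hline
0.4&0.18&0.22&0.28&0.40\\
0.3&0.12&0.15&0.20&0.30\\
0.2&0.05&0.08&0.12&0.20\\
\end{tabular}
\end{ruledtabular}
\end{table}

A simple chirp approaches this bound. Take $\Omega=\Omega_0\sin(\pi t/\tau)$ and $\delta=r\epsilon_c(2t/\tau-1)$, which raises the molecular level through threshold from below, opposite to a magnetoassociation ramp. The detuning $\delta-r\epsilon_k$ changes sign, at nonzero $\Omega$, if $\epsilon_k<\epsilon_c$. It stays negative if $\epsilon_k>\epsilon_c$. For $\gamma=0$ and $\tau\to\infty$, the adiabatic theorem gives $P_k\to1$ in the first case and $P_k\to0$ in the second. Number and energy converge by dominated convergence. Loss changes $P_k$ by at most $\gamma\tau$, and for a waveform fixed in units of $E_{\rm F}$, Eq.~(\ref{loss}) gives $\gamma\tau\propto E_{\rm F}$. We can thus choose $\tau$ large, then make $\gamma\tau$ small by lowering $n_{\rm F}$ and raising the barrier, and finally make $\eta$ small with a large, weakly interacting reservoir. Every yield $y<1$ and every $\Theta>\Theta_{\min}$ are reached in this way.

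The selection is akin to velocity-selective Raman transfer~\cite{kasevich} and to spilling fermions from a microtrap~\cite{serwane}. The entropy stays with the unconverted atoms at the Fermi surface. For $\theta=0.4$ and $y=0.15$, the nominal values of Ref.~\cite{wu}, the molecules reach $\Theta=0.18$ instead of $1.7$. Reduced temperatures in a box and in a harmonic trap are not directly comparable, and the local entropy per particle is the fairer measure. It is $0.58\,k_{\rm B}$ in this case, and $0.39\,k_{\rm B}$ for $\theta=0.2$ and $y=0.8$, against the $0.84\,k_{\rm B}$ reached by evaporation~\cite{lin}.

The constant in Eq.~(\ref{main}) is not optimized, and the bound does not certify any particular experimental setting. To gauge what finite parameters allow, we estimate each error to lowest order for a $\pi$ pulse with $\Omega=E_{\rm F}$. Its edges should be short compared with $1/\Omega$ but adiabatic for the transverse motion. We take $n_{\rm F}=0.3\,\mu{\rm m}^{-2}$ ($E_{\rm F}=h\times480$~Hz), $\theta=0.1$, $n=200\,\mu{\rm m}^{-2}$, $\Omega_{\rm rf}=2\pi\times20$~kHz, and the binding energy $h\times84$~kHz of Ref.~\cite{wu}, for which $a\approx64$~nm. This requires $n_*\approx9\times10^{10}\,{\rm cm}^{-3}$. A standing wave of $2\,\mu$m period, about 25 recoil energies deep for sodium, provides this value. It gives a peak density of $2\times10^{14}\,{\rm cm}^{-3}$, $\mu\approx h\times2$~kHz, and $\zeta\approx1.1$. The 8~ms lifetime in Ref.~\cite{wu}, with the mean sodium density of $1.5\times10^{12}\,{\rm cm}^{-3}$ implied by its trap parameters, suggests $\beta\sim10^{-10}\,{\rm cm^3/s}$. We assume three times this value, so that $\gamma\approx28\,{\rm s}^{-1}$. At the peak of the condensate the loss would be about 2000 times faster.

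Three errors contribute. Inelastic collisions remove a fraction $\pi\gamma/2\Omega=1.5\%$. With $\delta$ centered on the mean of $r\epsilon_k$, the kinetic detuning leaves a fraction $r^2{\rm Var}(\epsilon)/\Omega^2\approx r^2(\frac1{12}+\frac{\pi^2\theta^2}6)=1.3\%$ unconverted. For $\mu\gg\Omega$, the remaining error is the emission of phonons, for which we neglect recoil and Doppler shifts. Phonons of energy $E$ have spectral weight $m_{\rm Na}\,dE/4\pi$ in the sodium field, and they flip the rotating atom-molecule spinor with amplitude $g\cos\Omega t$. By Parseval's identity the probability is
\begin{equation}
\frac{m_{\rm Na}}4\int_0^{\pi/\Omega}g^2\cos^2\Omega t\,dt=\frac{\pi m_{\rm Na}\Omega}{32\,n}\approx0.05\%.
\end{equation}
In total, $y\approx0.97$. The mean of $\epsilon_k$ is almost unchanged, so $1+\pi^2\Theta^2/3\approx(1+\pi^2\theta^2/3)/y$. This gives $\Theta\approx0.14$, and the entropy per particle rises only from $0.33\,k_{\rm B}$ to $0.46\,k_{\rm B}$. For $\beta=10^{-9}\,{\rm cm^3/s}$ the estimates become $y\approx0.94$ and $\Theta\approx0.18$.

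These figures require a detuning stable to well within 50~Hz, which corresponds to about 0.2~mG. They also neglect collisions between K atoms and molecules. Such $s$-wave collisions are Pauli suppressed during a $\pi$ pulse, in which all fermions follow nearly the same spinor~\cite{zwierlein}. During the slower chirp they are not suppressed. Reaching the values in Table~\ref{tab} therefore also needs an atom-molecule collision rate and mean-field shift small compared with $1/\tau$.

In conclusion, a condensate held beside a Fermi gas can stimulate association while causing little loss. Within the two-channel model we have proved that the conversion efficiency can approach unity in an arbitrarily large system, and we have found the lowest molecular temperature at every yield in the large-reservoir limit. Both the limiting values and the finite-parameter estimate improve on the best association efficiency and molecular entropy reported so far, though they remain to be tested. The molecules form in a single plane, the geometry in which dipolar repulsion protects them after transfer to the ground state~\cite{lin}.

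\end{document}
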